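# The hierarchy of higher-dimensional sequential compactness is strict in ZFC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct in ZFC, for every $n\ge1$, a compact Fréchet space that is $n$-sequentially compact but not $(n+1)$-sequentially compact. This answers a question of Kubiś and Szeptycki. The construction separates all countable ranks of the hierarchy. It also proves their conjecture that the productivity number of $n$-sequential compactness is $\mathfrak h$, and it answers in ZFC two questions of Gruenhage on $\alpha_3$ almost disjoint families. We adapt the method of Raghavan and Steprāns for weakly tight families, replacing their splitting family by a coloured unbounded scale.

## 1. Introduction

A *barrier* is a family $B$ of nonempty finite subsets of $\omega$, none contained in another, such that every infinite subset of $\omega$ has an initial segment in $B$. It has a countable rank $\rho(B)$, and $\rho([\omega]^n)=n$. For infinite $M\subseteq\omega$ put $B|M=\{t\in B:t\subseteq M\}$. A statement holds *eventually on $B|M$* if, for some $k$, it holds for all $t\in B|(M\setminus k)$.

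A map $\varphi:B\to X$ *converges to $x$ on $M$* if, for each neighbourhood $U$ of $x$, we have $\varphi(t)\in U$ eventually on $B|M$. The space $X$ is *$B$-sequentially compact* if every $\varphi:B\to X$ converges on some infinite set. It is *$\alpha$-sequentially compact* if this holds for all barriers of rank at most $\alpha$. For finite $n$ this is equivalent to $[\omega]^n$-sequential compactness, called the $n$-Ramsey property in [11]; see [8]. The case $n=1$ is ordinary sequential compactness.

Let $\mathcal A$ be an almost disjoint family of infinite subsets of a countable set $\Omega$. Its *Franklin space* is
$$F(\mathcal A)=\Omega\cup\{x_a:a\in\mathcal A\}\cup\{\infty\}.$$
Points of $\Omega$ are isolated. A basic neighbourhood of $x_a$ consists of $x_a$ and a cofinite part of $a$. The point $\infty$ is the point at infinity of the one-point compactification.

### Previous results

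**Separating the ranks.** Kubiś and Szeptycki [11] constructed $n$-sequentially compact spaces that are not $(n+1)$-sequentially compact, in ZFC for $n=1$ and under CH for $n\geq2$. They asked for ZFC examples when $n\ge2$. Corral, Guzmán and López-Callejas [7] obtained examples from each of $\mathfrak b=\mathfrak c$, $\diamondsuit(\mathfrak b)+\mathfrak d=\omega_1$ and $\mathfrak s=\mathfrak b$. With Memarpanahi, Szeptycki and Todorčević [8], they separated all countable ranks under $\mathfrak b=\mathfrak c$.

**Products.** Let $\mu_\alpha$ be the least number of $\alpha$-sequentially compact spaces whose product is not $\alpha$-sequentially compact. Simon [16] proved $\mu_1=\mathfrak h$. The results of [11] give $\mathfrak h\le\mu_n\le\min\{\mathfrak b,\mathfrak s\}$ for $n\ge2$, and it is conjectured there that $\mu_n=\mathfrak h$.

**Fréchet properties** (defined in Section 6). Gruenhage [10] asked whether every $\alpha_3$-Fréchet almost disjoint family is hereditarily so, and whether the hereditary property implies bisequentiality. Corral and Hrušák [9] gave counterexamples under additional hypotheses. For example, they obtained an $\alpha_3$-Fréchet non-bisequential family from $\mathfrak c\le\aleph_2$. Arhangel'skii [3] asked whether a space must be $\alpha_3$ if its product with every regular countably compact Fréchet space is Fréchet. Nogura [13] gave a counterexample under CH.

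### New results

The following are theorems of ZFC.

**Theorem A.** *Let $C$ be a uniform barrier of rank $\alpha\ge2$. There is a Fréchet Franklin space that is $\beta$-sequentially compact for all $\beta<\alpha$ and is not $C$-sequentially compact. In particular, for each $n\ge1$ there is a compact Hausdorff space that is $n$-sequentially compact but not $(n+1)$-sequentially compact.*

**Theorem B.** *$\mu_\alpha=\mathfrak h$ whenever $2\le\alpha<\omega_1$. The witnessing factors can be taken to be Fréchet Franklin spaces.*

**Theorem C.**

1. *There is an almost disjoint family $\mathcal A$ such that $F(\mathcal A')$ is Fréchet and $\alpha_3$ for every $\mathcal A'\subseteq\mathcal A$, but $F(\mathcal A)$ is not bisequential.*
2. *There are almost disjoint families $\mathcal A_0\subseteq\mathcal A_1$ such that $F(\mathcal A_1)$ is Fréchet and $\alpha_3$, but $F(\mathcal A_0)$ is not $\alpha_3$.*
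3. *For this $\mathcal A_0$, the product $F(\mathcal A_0)\times Y$ is Fréchet for every strongly Fréchet space $Y$, and hence for every regular countably compact Fréchet space $Y$.*

### The method

Raghavan and Steprāns [14], building on [15] and [4], attach the members of an almost disjoint family to nodes of a tree labelled by a splitting family. Their argument has three ingredients.

- Sets attached to incomparable nodes are automatically almost disjoint.
- Each requirement can be met at a perfect set of nodes.
- A whole *sequence of columns* can be steered to a node of height less than $\mathfrak b$ by trimming finitely many points from each column.

They need $\mathfrak s\le\mathfrak b$ because the height of their tree is a splitting number, while trimming works only below $\mathfrak b$.

We keep the three ingredients and change the tree. Its spine is an unbounded scale of length $\mathfrak b$, and a Cantor tree is attached at each level. Using a scale to refine two-dimensional sets goes back to Balcar and Vojtáš [6]; see also [4]. The main new step is Theorem 3.2, which supplies the perfect sets of nodes in ZFC. Proposition 4.1 then shows that maps of lower rank are governed by countably many columns, which can be trimmed.

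## 2. Preliminaries

Write $u\sqsubseteq v$ if $u$ is an initial segment of $v$, and $u\sqsubset v$ if it is a proper one. Let $T(B)$ be the set of initial segments of members of the barrier $B$. If $u\in T(B)\setminus B$, then $u\cup\{m\}\in T(B)$ for every $m>\max u$, where $\max\emptyset=-1$. Define $\rho_B(u)=0$ for $u\in B$, and otherwise
$$\rho_B(u)=\sup_{m>\max u}\bigl(\rho_B(u\cup\{m\})+1\bigr).$$
Then $\rho(B)=\rho_B(\emptyset)$.

Uniform barriers exist in every nonzero countable rank, and $[\omega]^n$ is uniform [2, 8]. We use only this consequence of uniformity of $C$:

**(U)** For $s\in T(C)\setminus C$, the sequence $\rho_C(s\cup\{n\})$, $n>\max s$, is nondecreasing. So the supremum defining $\rho_C(s)$ may be taken over any infinite set of $n$.

We use three standard facts.

**(F1)** (Nash-Williams [12]) Every finite colouring of $B|M$ is constant on $B|N$ for some infinite $N\subseteq M$.

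**(F2)** Every map from $B|M$ to a compact metrizable space converges on some infinite $N\subseteq M$. To see this, apply (F1) to successively finer finite covers and take a pseudo-intersection.

**(F3)** (Fusion) For each finite $u\subseteq M$, let $P_u$ be a property of infinite sets that passes to infinite subsets. Suppose every infinite subset of $M$ has an infinite subset with $P_u$. Then there is an infinite $N\subseteq M$ such that $\{m\in N:m>\max u\}$ has $P_u$ for every finite $u\subseteq N$.

We also use two published theorems.

**Club guessing** (Shelah; see [1]). If $\kappa>\omega_1$ is regular, there are cofinal sets $L_\delta\subseteq\delta$ of order type $\omega$, for $\delta<\kappa$ of cofinality $\omega$, such that every club in $\kappa$ contains some $L_\delta$.

**Base matrix theorem** [5]. There are almost disjoint families $\mathcal T_\nu\subseteq[\omega]^\omega$, $\nu<\mathfrak h$, such that every infinite subset of $\omega$ almost contains a member of $\bigcup_\nu\mathcal T_\nu$.

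## 3. Levels and addresses

Recall that $\mathfrak b$ is regular and uncountable. Fix an unbounded, $<^*$-increasing sequence $\langle f_\xi:\xi<\mathfrak b\rangle$ of strictly increasing functions in $\omega^\omega$. It has the following property.

**(S)** If $I\subseteq\omega$ is infinite and $g:I\to\omega$, then for all sufficiently large $\xi<\mathfrak b$ there are infinitely many $i\in I$ with $g(i)\le f_\xi(i)$.

Otherwise $n\mapsto g(\min(I\setminus n))$ would eventually dominate every $f_\xi$.

Let $D_\xi$ be the set of finite $s\subseteq\omega$ that have consecutive elements $i<j$ with $j\le f_\xi(i)$. If $\eta\le\xi$, then every $s\in D_\eta$ with sufficiently large minimum belongs to $D_\xi$.

An infinite family $a$ of finite subsets of $\omega$, each of size at least two, is *thin* if $s\mapsto\min s$ is injective on $a$. A thin set $a$ has *level* $\delta$ if
$$a\subseteq^*D_\delta\quad\text{and}\quad a\cap D_\eta\text{ is finite for all }\eta<\delta .$$
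In that case $a\subseteq^*D_\xi$ for all $\xi\ge\delta$. The level is unique and passes to infinite subsets. Every thin set $a$ has an infinite subset with a level: take $a\cap D_\delta$ for the least $\delta$ that makes this set infinite, which exists by (S).

**Lemma 3.1.** *Let $\delta<\mathfrak b$ be a limit ordinal, and let $\gamma_n<\delta$ converge to $\delta$. Suppose $a_n$ is thin of level $\gamma_n$. Then there are $p_n\in a_n$, with strictly increasing minima, such that $\{p_n:n\in\omega\}$ has level $\delta$.*

*Proof.* For $\eta<\delta$, the set $a_n\cap D_\eta$ is finite for almost all $n$. For those $n$ let $g_\eta(n)$ exceed the minima of all its members, and put $g_\eta(n)=0$ for the others. As $\delta<\mathfrak b$, some $g$ eventually dominates all the $g_\eta$. Choose $p_n\in a_n\cap D_\delta$ with strictly increasing minima and $\min p_n\ge g(n)$. ∎

Put $P=[\omega]^2$ and $v_i=\{\{i,j\}:j>i\}$. Call $X\subseteq P$ *large* if $X\cap v_i$ is infinite for infinitely many $i$. For large $X$, let $E(X)$ be the set of levels of thin subsets of $X$.

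The set $E(X)$ is unbounded in $\mathfrak b$. Indeed, $X\setminus D_\eta$ is large, so it contains a thin set with a level, and that level must exceed $\eta$. By Lemma 3.1, $E(X)$ is also closed under suprema of increasing $\omega$-sequences.

**Theorem 3.2.** *There are maps $c_\delta:P\to2^\omega$, $\delta<\mathfrak b$, with the following property. For every large $X$ there is $\delta<\mathfrak b$ such that, for every $r\in2^\omega$, there is a thin $a\subseteq X$ of level $\delta$ along which $c_\delta$ converges to $r$.*

*Proof.* Fix a countable dense $Q\subseteq2^\omega$. It suffices to arrange the following.

> $(*)$ For every large $X$ there is $\delta<\mathfrak b$ of cofinality $\omega$ such that, for all $q\in Q$ and $\eta<\delta$, the map $c_\delta$ is constantly $q$ on some thin subset of $X$ whose level lies in $(\eta,\delta)$.

Indeed, given $r$, choose such thin sets with levels converging to $\delta$ and colours converging to $r$, and apply Lemma 3.1. Values of the maps $c_\delta$ not specified below are arbitrary.

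**Case 1: $\mathfrak b>\omega_1$.** Fix a club guessing sequence on $\mathfrak b$, and write $L_\delta=\{\delta_0<\delta_1<\cdots\}$. Let $\langle q_m:m\in\omega\rangle$ list each element of $Q$ infinitely often. Put $c_\delta(p)=q_m$, where $m$ is least with $p\in D_{\delta_{m+1}}$, if there is such an $m$.

Given a large $X$, choose $\delta$ such that $L_\delta$ consists of limit points of $E(X)$. For each $m$ there is a thin $a\subseteq X$ with level in $(\delta_m,\delta_{m+1})$. Almost all its members lie in $D_{\delta_{m+1}}$ and outside $D_{\delta_0}\cup\dots\cup D_{\delta_m}$, so they have colour $q_m$. This proves $(*)$.

**Case 2: $\mathfrak b=\omega_1$.** For each infinite $\gamma<\omega_1$ fix a bijection $e_\gamma:\omega\to\gamma$. For $p\in P$ and $\xi<\omega_1$ define
$$\ell_\gamma(p)=\min\bigl(\{\min p\}\cup\{l:p\in D_{e_\gamma(l)}\}\bigr),$$
$$Z_{\gamma,\xi}=\{p\in P\cap D_\gamma:\max p\le f_\xi(\ell_\gamma(p))\}.$$

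*(a) For fixed $\xi$, the sets $Z_{\gamma,\xi}$ have pairwise finite intersections.* Let $\omega\le\eta<\gamma$, say $\eta=e_\gamma(l)$. If $p\in Z_{\eta,\xi}\cap Z_{\gamma,\xi}$, then $p\in D_\eta$. Hence $\ell_\gamma(p)\le l$, and so $\max p\le f_\xi(l)$.

*(b) If $a\subseteq P$ is thin of level $\gamma\geq\omega$, then $a\cap Z_{\gamma,\xi}$ is infinite for all sufficiently large $\xi$.* The equality $\ell_\gamma(p)=l$ implies that $\min p=l$ or $p\in D_{e_\gamma(l)}$. So $\ell_\gamma$ is finite-to-one on $a$. Pass to an infinite subset of $a\cap D_\gamma$ on which it is injective, and apply (S) to the function $\ell_\gamma(p)\mapsto\max p$.

Partition $[\omega,\omega_1)$ into stationary sets $S_q$, $q\in Q$. Fix $\delta<\omega_1$. By (a), the countably many sets $Z_{\gamma,\delta}$, $\omega\le\gamma<\delta$, become pairwise disjoint after finitely many points are removed from each. So we can choose $c_\delta$ such that
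$$\gamma\in S_q\cap\delta\ \Longrightarrow\ c_\delta(p)=q\text{ for all but finitely many }p\in Z_{\gamma,\delta}.$$

Let $X$ be large. Then $E(X)$ is a club in $\omega_1$. For each infinite $\gamma\in E(X)$ choose a thin $a_\gamma\subseteq X$ of level $\gamma$. By (b), choose $\xi(\gamma)<\omega_1$ such that $a_\gamma\cap Z_{\gamma,\xi}$ is infinite for all $\xi\ge\xi(\gamma)$. Take a limit $\delta<\omega_1$ that is closed under $\gamma\mapsto\xi(\gamma)$ and in which every $S_q\cap E(X)\cap\delta$ is cofinal. For $\gamma\in S_q\cap E(X)\cap\delta$, the set $a_\gamma\cap Z_{\gamma,\delta}$ is infinite and has level $\gamma$, and almost all its members have colour $q$ under $c_\delta$. This proves $(*)$. ∎

Fix these maps. Extend $c_\delta$ to finite sets with at least two elements by applying it to the first two elements, and extend it arbitrarily to singletons.

A thin set has *address* $(\delta,r)$ if it has level $\delta$ and $c_\delta$ converges to $r$ along it. An *addressed family on $C$* is a family of thin subsets of $C$ that all have addresses, with distinct members having distinct addresses. Addresses are unique and pass to infinite subsets, so every addressed family is almost disjoint.

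**Corollary 3.3.**

1. *There is an addressed family on $P$ such that every large set contains a member of it.*
2. *If $C$ is a uniform barrier of rank at least $2$, there is an addressed family on $C$ such that, for every infinite $H$, the set $C|H$ contains a member of it.*

*Proof.* (1) Fix an injection $X\mapsto r_X$ from the large sets into $2^\omega$. By Theorem 3.2, choose in each $X$ a thin set with an address of the form $(\delta,r_X)$.

(2) By (U), there is $k$ such that $\{i\}\notin C$ for $i\ge k$. Fix an injection $H\mapsto r_H$ from $[\omega]^\omega$ into $2^\omega$. Given $H$, choose a thin $a\subseteq[H\setminus k]^2$ with an address $(\delta,r_H)$.

Extend each $p=\{i_0<i_1\}\in a$ to an infinite set $\{i_0<i_1<i_2<\cdots\}\subseteq H$ with $i_{l+1}>f_\delta(i_l)$ for all $l\ge1$. Let $s_p\in C$ be an initial segment of this set. Then $p\sqsubseteq s_p$. For each $\eta\le\delta$ and almost all $p\in a$, we have $s_p\in D_\eta$ if and only if $p\in D_\eta$. So $\{s_p:p\in a\}\subseteq C|H$ has address $(\delta,r_H)$. These sets form the required family. ∎

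## 4. Maps between barriers

**Proposition 4.1.** *Let $B$ be a barrier and $C$ a uniform barrier with $\rho(B)\le\rho(C)$. Let $\varphi:B\to C$, and let $M$ be infinite. There is an infinite $N\subseteq M$ satisfying one of the following.*

- **(i)** *$\min\varphi(t)$ is constant on $B|N$.*
- **(ii)** *There is $\delta<\mathfrak b$ such that $\varphi(t)\in D_\delta$ eventually on $B|N$ and, for each $\eta<\delta$, $\varphi(t)\notin D_\eta$ eventually on $B|N$.*
- **(iii)** *$\rho(B)=\rho(C)$, and there is a strictly increasing $g:N\to\omega$ with $\min\varphi(t)=g(\min t)$ for all $t\in B|N$.*

*Proof.* **Step 1: cutting $\varphi(t)$ into blocks.** The set $T(C)$ is closed in $2^\omega$. Indeed, if $x$ is in its closure, then every finite initial segment of $x$ is in $T(C)$, and this forces $x$ to be finite.

We extend $\varphi$ to $\psi:T(B)\to T(C)$ by recursion on rank. At the same time we choose infinite sets $M_\gamma\subseteq M$, for $\gamma\le\rho(B)$, that decrease modulo finite sets. Start with $M_0=M$. At stage $\gamma>0$, use compactness and diagonalization to choose $M_\gamma$, almost contained in all earlier sets, such that
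$$\psi(u):=\lim_{m\in M_\gamma}\psi(u\cup\{m\})$$
exists for each of the countably many $u$ of rank $\gamma$. All these limits then hold along $M_{\rho(B)}$.

Thus, for $u\in T(B)\setminus B$ and $n\in\omega$, almost all $m\in M_{\rho(B)}$ satisfy $\psi(u)\sqsubseteq\psi(u\cup\{m\})$, with all the new elements above $n$. Choosing the elements of $N$ one at a time, we obtain an infinite $N\subseteq M_{\rho(B)}$ and nonempty finite intervals $I_m$, $m\in N$, with these properties:

- If $m<m'$ are in $N$, then $\max I_m<\min I_{m'}$.
- If $u\subseteq N$ is in $T(B)\setminus B$ and $m\in N$ is above $u$, then $\psi(u)\sqsubseteq\psi(u\cup\{m\})$ and
$$b(u,m):=\psi(u\cup\{m\})\setminus\psi(u)\subseteq I_m.$$

These properties persist when we shrink $N$, as we shall do several times. From now on $u$ and $m$ are taken inside the current $N$.

If $\psi(\emptyset)\ne\emptyset$, then (i) holds. So assume $\psi(\emptyset)=\emptyset$. Then, for $t\in B|N$, the set $\varphi(t)$ is the union of the successive blocks $b(u,m)$, where $u\sqsubset t$ and $m=\min(t\setminus u)$.

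By (F3) we may assume that $\min\{|b(u,m)|,2\}$ depends only on $u$. Call $u$ *wide* if this value is $2$. By (F1) we may assume that either no $t\in B|N$ has a wide proper initial segment, or every $t\in B|N$ has one.

**Step 2: no wide initial segments.** Every $u\in T(B)$ contained in $N$ extends to a member of $B|N$, so in this case no $u$ is wide. We show by induction on $\rho_B(u)$ that
$$\rho_C(\psi(u))\le\rho_B(u).\tag{1}$$
For $u\in B$ both sides are $0$. If the blocks $b(u,m)$ are empty, then $\psi(u)=\psi(u\cup\{m\})$ and the induction hypothesis applies. Otherwise the blocks are singletons tending to infinity, and (U) gives
$$\rho_C(\psi(u))=\sup_m\bigl(\rho_C(\psi(u\cup\{m\}))+1\bigr)\le\sup_m\bigl(\rho_B(u\cup\{m\})+1\bigr)\le\rho_B(u).$$

Taking $u=\emptyset$ in (1) gives $\rho(B)=\rho(C)$. Taking $u=\{m\}$ gives $\rho_C(\psi(\{m\}))<\rho(C)$, so $\psi(\{m\})\ne\emptyset$. Hence (iii) holds with $g(m)=\min\psi(\{m\})\in I_m$.

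**Step 3: every $t\in B|N$ has a wide initial segment.** By (S), we can fix $\xi<\mathfrak b$ and shrink $N$ so that $\max I_m\le f_\xi(\min I_m)$ for all $m\in N$. Shrink it further so that
$$\min I_{m'}>f_\xi(\max I_m)\quad\text{whenever }m<m'\text{ are in }N.\tag{2}$$

For wide $u$, the column $\{b(u,m):m\in N,\ m>\max u\}$ is a thin subset of $D_\xi$. By (F3) we may assume that each such column has a level $\delta_u\le\xi$. For each $\eta\le\xi$ and each wide $u$, almost all $m\in N$ then satisfy
$$b(u,m)\in D_\eta\iff\delta_u\le\eta.\tag{3}$$

We now trim all the columns at once. Choose $h_\eta(k)>k$ such that (3) holds for all wide $u\subseteq N\cap[0,k]$ and all $m\in N$ with $m\ge h_\eta(k)$. Since $\xi<\mathfrak b$, some $h$ eventually dominates every $h_\eta$, $\eta\le\xi$. Shrink $N$ so that $m'>h(m)$ whenever $m<m'$ are in $N$.

Fix $\eta\le\xi$, and let $t\in B|N$ have sufficiently large minimum. Then (3) holds for every wide $u\sqsubset t$ with $m=\min(t\setminus u)$. For $u=\emptyset$ this is because $m\ge h_\eta(0)$. For $u\neq\emptyset$ it is because $m>h(\max u)\ge h_\eta(\max u)$. Moreover, by (2), consecutive elements $i<j$ of $\varphi(t)$ that lie in different blocks satisfy $j>f_\xi(i)\ge f_\eta(i)$.

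Put $d(t)=\min\{\delta_u:u\sqsubset t,\ u\text{ wide}\}$. We have shown that, for each $\eta\le\xi$,
$$\varphi(t)\in D_\eta\iff d(t)\le\eta\qquad\text{eventually on }B|N.\tag{4}$$

The range of $d$ is countable, so its closure in the ordinal space $\xi+1$ is countable, compact and metrizable. By (F2), shrink $N$ so that $d$ converges to some $\delta\le\xi$. Then eventually $d(t)\le\delta$, and for each $\eta<\delta$ eventually $d(t)>\eta$. By (4), alternative (ii) holds. ∎

## 5. Proofs of Theorems A and B

In 5.1–5.5, $C$ is a uniform barrier of rank at least $2$ and $\mathcal A$ is an addressed family on $C$. Write $\pi(a)=\{\min s:s\in a\}$. Call $\mathcal A$ *sparse* if $\pi(a)\cap\pi(a')$ is finite for all distinct $a,a'\in\mathcal A$.

**Lemma 5.1.** *Suppose that $\varphi:B\to C$ and $N$ satisfy (i) or (ii), or that they satisfy (iii) and $\mathcal A$ is sparse. Then $\varphi$ converges in $F(\mathcal A)$ on some infinite subset of $N$.*

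*Proof.* The three alternatives pass to infinite subsets of $N$. Apply (F2) to the one-point compactification of the discrete set $C$. After shrinking $N$, either $\varphi$ is eventually constant, and we are done, or $\varphi$ eventually leaves every finite subset of $C$. Assume the latter.

Say that $a\in\mathcal A$ is *avoided* if $\varphi(t)\notin a$ eventually on $B|N$. We claim that, after shrinking $N$, at most one member of $\mathcal A$ is not avoided.

In case (i), each thin set meets $\varphi[B|N]$ in at most one point. So every member is avoided.

In case (ii), use (F2) to make $c_\delta\circ\varphi$ converge to some $r$. Let $a$ have address $(\delta',r')\ne(\delta,r)$.

- If $\delta'<\delta$, then $a\subseteq^*D_{\delta'}$, while $\varphi$ is eventually outside $D_{\delta'}$.
- If $\delta'>\delta$, then $a\cap D_\delta$ is finite, while $\varphi$ is eventually in $D_\delta$.
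- If $\delta'=\delta$, take a clopen $U\ni r$ with $r'\notin U$. Then $a\cap c_\delta^{-1}[U]$ is finite, while $\varphi$ is eventually in $c_\delta^{-1}[U]$.

So $a$ is avoided. At most one member has address $(\delta,r)$.

In case (iii), sparseness lets us shrink $N$ so that $g[N]\cap\pi(a)$ is infinite for at most one $a$. All other members are avoided. This proves the claim.

If every member is avoided, then $\varphi$ converges to $\infty$. If $a$ is the only exception, use (F1) to put $\varphi[B|N]$ inside $a$ or outside $a$. Then $\varphi$ converges to $x_a$ or to $\infty$, respectively. ∎

**Corollary 5.2.** *$F(\mathcal A)$ is $\beta$-sequentially compact for every $\beta<\rho(C)$. If $\mathcal A$ is sparse, then $F(\mathcal A)$ is $\rho(C)$-sequentially compact.*

*Proof.* Let $\varphi:B\to F(\mathcal A)$, with $B$ of the relevant rank. By (F1), there is an infinite $M$ such that $\varphi[B|M]$ is either disjoint from $C$ or contained in $C$. In the first case $\varphi[B|M]\cup\{\infty\}$ is countable and compact, so (F2) applies. In the second case, redefine $\varphi$ outside $B|M$ so that it maps into $C$, and apply Proposition 4.1 and Lemma 5.1. ∎

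**Lemma 5.3.** *If $C|H$ contains some $a\in\mathcal A$, then the inclusion $C\to F(\mathcal A)$ does not converge on $H$.*

*Proof.* Since $a$ is thin, it is almost contained in every $C|(H\setminus k)$. So the only possible limit is $x_a$, and convergence would give $C|(H\setminus k)\subseteq a$ for some $k$. But $\{i\}\notin C$ for all large $i$, so $C|(H\setminus k)$ has distinct members with the same minimum. This contradicts thinness. ∎

**Lemma 5.4.** *Let $y_n\subseteq C$ be infinite sets converging in $F(\mathcal A)$ to points $z_n$, where $z_n\to\infty$ and $z_n=\infty$ is allowed. Suppose that all $y_n$ are thin or that $\rho(C)\ge3$. Then there are an infinite $N$ and infinite sets $y_n'\subseteq y_n$, $n\in N$, such that every neighbourhood of $\infty$ contains $y'_n$ for almost all $n\in N$.*

*Proof.* Enumerate each $y_n$ injectively as $\langle y_n(m):m\in\omega\rangle$. Put $\varphi(\{n,m\})=y_n(m)$ for $n<m$, and apply Proposition 4.1 with $B=[\omega]^2$. Either hypothesis excludes (iii). So, by Lemma 5.1, $\varphi$ converges on some $N$ to a point $z$.

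Let $y_n'=\{y_n(m):m\in N,\ m>n\}$. Each closed neighbourhood of $z$ contains $y_n'$, and hence $z_n$, for almost all $n\in N$. Therefore $z=\infty$. ∎

**Corollary 5.5.** *$F(\mathcal A)$ is Fréchet.*

*Proof.* All points other than $\infty$ have countable character. Any injective sequence of points $x_a$ converges to $\infty$. So it suffices to consider $X\subseteq C$ with $\infty\in\overline X$.

If only finitely many members of $\mathcal A$ meet $X$ in an infinite set, remove them from $X$. What remains is infinite and converges to $\infty$. Otherwise apply Lemma 5.4 to infinite sets $y_n=X\cap a_n$ with distinct $a_n\in\mathcal A$, and choose one point from each $y_n'$. In this second case the chosen points can be taken to form a thin set. ∎

**Proof of Theorem A.** Take the family of Corollary 3.3(2), and apply Corollary 5.2, Lemma 5.3 and Corollary 5.5. ∎

**Proof of Theorem B.** The lower bound is the standard argument noted in [11]. Let $\rho(B)\le\alpha$, and let $\varphi$ map $B$ into a product of fewer than $\mathfrak h$ spaces, each $\alpha$-sequentially compact. Each $B|M$ is a copy of a barrier of rank at most $\alpha$. So, for each coordinate, the sets on which that coordinate converges form a dense open subset of $([\omega]^\omega,\subseteq^*)$. By the definition of $\mathfrak h$ these families have a common member, and $\varphi$ converges on it.

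For the upper bound, take a uniform $C$ of rank $\alpha$ and the family $\mathcal A$ of Corollary 3.3(2). Take a base matrix $\langle\mathcal T_\nu:\nu<\mathfrak h\rangle$. Every infinite set contains an almost disjoint family of size $\mathfrak c$, so it almost contains $\mathfrak c$ distinct members of $\bigcup_\nu\mathcal T_\nu$. Since $|\mathcal A|\le\mathfrak c$, we can recursively choose distinct $J_a\in\bigcup_\nu\mathcal T_\nu$, for $a\in\mathcal A$, with $J_a\subseteq^*\pi(a)$. Put
$$a'=\{s\in a:\min s\in J_a\},\qquad\mathcal B_\nu=\{a':J_a\in\mathcal T_\nu\}.$$

Each $\mathcal B_\nu$ is addressed and sparse. So each $F(\mathcal B_\nu)$ is $\alpha$-sequentially compact and Fréchet.

Consider the diagonal map $C\to\prod_{\nu<\mathfrak h}F(\mathcal B_\nu)$. For every infinite $H$, the set $C|H$ contains a member of some $\mathcal B_\nu$. By Lemma 5.3, coordinate $\nu$ does not converge on $H$. So the product is not $C$-sequentially compact. ∎

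## 6. Proof of Theorem C

We identify a nontrivial convergent sequence with its range. A space is:

- *$\alpha_3$* if, whenever nontrivial sequences $S_n$ ($n\in\omega$) converge to $x$, some sequence converging to $x$ has infinite intersection with infinitely many $S_n$;
- *bisequential* if every ultrafilter converging to a point $x$ contains sets $Y_n$ ($n\in\omega$) such that each neighbourhood of $x$ contains some $Y_n$;
- *strongly Fréchet* if, whenever $E_0\supseteq E_1\supseteq\cdots$ and $y\in\bigcap_k\overline{E_k}$, there are $w_k\in E_k$ converging to $y$.

Regular countably compact Fréchet spaces are strongly Fréchet; see [3].

To verify $\alpha_3$ for a Franklin space, it is enough to consider sequences of isolated points converging to $\infty$. This is because the other points have countable character, and every countably infinite set of points $x_a$ converges to $\infty$.

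**Proof of (1).** Let $\mathcal A$ be the family of Corollary 3.3(2) on $C=[\omega]^3$. Every $\mathcal A'\subseteq\mathcal A$ is addressed, so $F(\mathcal A')$ is Fréchet.

Suppose the infinite sets $y_n\subseteq C$ converge to $\infty$ in $F(\mathcal A')$, and take $N$ and $y_n'$ from Lemma 5.4. Each $a\in\mathcal A'$ meets only finitely many $y_n'$, each in a finite set. So $\bigcup_{n\in N}y_n'$ converges to $\infty$. This proves $\alpha_3$.

Non-bisequentiality follows from Theorem A and [8], but here is the direct argument. Let $\mathcal V$ be a free ultrafilter on $\omega$, and let
$$\mathcal U=\{Y\subseteq[\omega]^3:\forall^{\mathcal V}i\ \forall^{\mathcal V}j\ \forall^{\mathcal V}k\ \ \{i,j,k\}\in Y\}.$$
This ultrafilter contains no finite or thin set, so it converges to $\infty$.

Given $Y_n\in\mathcal U$, the usual ultrafilter proof of Ramsey's theorem gives $H=\{h_0<h_1<\cdots\}$ with $[H\setminus h_n]^3\subseteq Y_n$ for all $n$; each $h_l$ only has to lie in finitely many members of $\mathcal V$. Take $a\in\mathcal A$ with $a\subseteq[H]^3$. Then $a$ meets every $Y_n$. So the complement of $a\cup\{x_a\}$ is a neighbourhood of $\infty$ that contains no $Y_n$. ∎

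**Proof of (2).** Let $\mathcal A_0$ be the family of Corollary 3.3(1), and let $\mathcal A_1=\mathcal A_0\cup\{v_i:i\in\omega\}$. This is almost disjoint because members of $\mathcal A_0$ are thin.

*$F(\mathcal A_0)$ is not $\alpha_3$.* Every $v_i$ converges to $\infty$ in this space. A subset of $P$ that has infinite intersection with infinitely many $v_i$ is large. It therefore contains a member of $\mathcal A_0$ and cannot converge to $\infty$.

*$F(\mathcal A_1)$ is Fréchet.* As in Corollary 5.5, we need only consider $X\subseteq P$ having infinite intersection with infinitely many members of $\mathcal A_1$. If $X$ is large, it splits into infinitely many disjoint large sets, and so it contains infinitely many members of $\mathcal A_0$. Thus, whether or not it is large, $X$ has infinite intersection with infinitely many members of $\mathcal A_0$. The proof of Corollary 5.5 gives a thin subset of $X$ converging to $\infty$ in $F(\mathcal A_0)$. Being thin, it also converges to $\infty$ in $F(\mathcal A_1)$.

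*$F(\mathcal A_1)$ is $\alpha_3$.* Let the infinite sets $y_n\subseteq P$ converge to $\infty$ in $F(\mathcal A_1)$. Each meets every $v_i$ in a finite set, so we may shrink them to be thin. Apply Lemma 5.4 to $\mathcal A_0$, and remove from $y'_n$ the finitely many pairs with minimum below $n$. The union of the resulting sets meets every member of $\mathcal A_1$ in a finite set, as required. ∎

**Proof of (3).** Let $Y$ be strongly Fréchet, let $Z\subseteq F(\mathcal A_0)\times Y$, and let $(x,y)\in\overline Z$. The definition of strongly Fréchet gives the following.

> $(\dagger)$ Suppose $U_0\supseteq U_1\supseteq\cdots$ are subsets of $F(\mathcal A_0)$, and $Z$ meets $U_k\times W$ for every $k$ and every neighbourhood $W$ of $y$. Then there are $(p_k,w_k)\in Z$ with $p_k\in U_k$ and $w_k\to y$.

If $x\ne\infty$, apply $(\dagger)$ to a decreasing neighbourhood base at $x$. So let $x=\infty$, and put $R=\{x_a:a\in\mathcal A_0\}$. We may assume that $Z$ lies in one of $\{\infty\}\times Y$, $R\times Y$ and $P\times Y$. The first case is immediate.

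Suppose $Z\subseteq R\times Y$. Take an ultrafilter on $Z$ converging to $(\infty,y)$. Its projection to $R$ is free. Since $|R|\le\mathfrak c$, the projection is not countably complete, so it contains a decreasing sequence $\langle U_k\rangle$ with empty intersection. The sequence given by $(\dagger)$ converges to $(\infty,y)$.

Suppose $Z\subseteq P\times Y$, and put $\mathcal E=\{a\in\mathcal A_0:(x_a,y)\in\overline Z\}$.

If $\mathcal E$ is finite, remove $(\bigcup\mathcal E)\times Y$ from $Z$. This keeps $(\infty,y)$ in the closure and makes $\mathcal E$ empty. Apply $(\dagger)$ to decreasing cofinite subsets of $P$ with empty intersection. Since $\mathcal E$ is empty, no member of $\mathcal A_0$ contains infinitely many $p_k$. Hence $(p_k,w_k)\to(\infty,y)$.

If $\mathcal E$ is infinite, choose distinct $a_n\in\mathcal E$. By the case $x\ne\infty$, there is for each $n$ a sequence in $Z$ converging to $(x_{a_n},y)$. We may assume that its first coordinates are distinct and form a subset $y_n$ of $a_n$. Take $N$ and $y_n'$ from Lemma 5.4, and put $U_k=\bigcup\{y_n':n\in N,\ n\ge k\}$. These sets satisfy the hypothesis of $(\dagger)$, and every neighbourhood of $\infty$ contains one of them. So again $(p_k,w_k)\to(\infty,y)$. ∎
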